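\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Vol}{Vol}

\title{\textbf{Connectivity of Bluetooth graphs for every visibility radius}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bluetooth graph, each vertex of a random geometric graph of radius $r$ links to $c$ of its neighbors, chosen at random. We find the asymptotic probability that this graph is connected for all $r$, all $c\ge2$ and all dimensions $d\ge2$. The only obstructions are isolated vertices and isolated cliques on $c+1$ vertices, whose numbers are asymptotically independent and Poisson. It follows that, whenever the geometric graph is connected, at most one value of $c$ is undecided. For fixed $c$, the transition occurs when the mean degree of the geometric graph is of order $n^{1/c^2}$, and it is not sharp. This settles questions of Broutin, Devroye and Lugosi.
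\end{abstract}

\section{Introduction}

A network can be thinned without any coordination by letting each node keep a few of its links at random. Given a graph and an integer $c\ge2$, let every vertex independently choose $c$ distinct neighbors uniformly at random, or all of them if it has fewer than $c$. The chosen edges form the \emph{irrigation subgraph}, and one would like to know when it is connected.

For the complete graph, Fenner and Frieze \cite{FF82} showed that two choices are enough. For a general graph on $n$ vertices, the expected number of edges that join different components of the subgraph is $O(n/c)$. This was proved by Holm, King, Thorup, Zamir and Zwick \cite{HKTZZ} for $c$ at least of order $\log n$, and recently by Chen and Chen \cite{CC26} for all $c\ge2$. Such a bound does not decide connectivity.

We are concerned with the geometric case. Fix $d\ge2$, and let $\Omega$ be the cube $[0,1]^d$ or the flat unit torus; all our results hold for both. Let $X=(X_1,\dots,X_n)$ be independent uniform points of $\Omega$ and let $0<r_n\le\sqrt d$. The \emph{random geometric graph} $G_n=G_n(r_n)$ has vertex set $V=\{1,\dots,n\}$, with $i$ and $j$ adjacent when $\norm{X_i-X_j}<r_n$. Its irrigation subgraph $S_n=S_n(r_n,c_n)$ is the \emph{Bluetooth graph}. We measure the radius by
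\[
m_n=n\theta_d r_n^d,
\]
where $\theta_d$ is the volume of the unit ball. For small $r_n$ this is essentially the mean degree of $G_n$. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$.

The connectivity of $G_n$ itself is governed by its isolated vertices, which disappear when $m_n$ is of order $\log n$; see Penrose \cite{Pen03,Pen16}. For $S_n$, Dubhashi et al.\ \cite{DJHPS} proved that $c=2$ suffices when $r$ is constant. Crescenzi et al.\ \cite{CNPP} proved that in the plane a large multiple of $\log(1/r_n)$ suffices once $m_n$ exceeds a large multiple of $\log n$. Broutin, Devroye, Fraiman and Lugosi \cite{BDFL} identified isolated $(c+1)$-cliques as an obstruction, and derived from them a lower bound on $c_n$ for a wide range of radii. They matched it when $r_n=\gamma(\log n/n)^{1/d}$ and $\gamma$ is a sufficiently large constant: there the threshold is $(1+o(1))\sqrt{2\log n/\log\log n}$.

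When $m_n$ is of order $n^\delta$, Broutin, Devroye and Lugosi \cite{BDL15} placed the threshold between $\sqrt{(1-\eps)/\delta}$ and $\sqrt{(1+\eps)/\delta}+K$, with $K$ depending on $d$. They asked whether there is a sharp threshold in $r$ for fixed $c$. They also conjectured that isolated cliques are the main obstacle, and that their number is asymptotically Poisson. The giant component is studied in \cite{BDL16}.

We prove this conjecture with no restriction on the radius. An \emph{isolated clique} is a component of $S_n$ that is a complete graph on $c_n+1$ vertices. Let $Z_n$ be the number of isolated cliques, let $I_n$ be the number of isolated vertices of $G_n$, and put
\[
\iota_n=\E I_n,\qquad \Lambda_n=\Lambda_n(r_n,c_n)=\E Z_n .
\]

\begin{theorem}\label{thm:main}
Let $r_n$ be arbitrary and let $2\le c_n=o(\sqrt{\log n})$. Then
\[
\Prob{S_n(r_n,c_n)\text{ is connected}}=\exp(-\iota_n-\Lambda_n)+o(1).
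\]
If $\iota_n$ and $\Lambda_n$ have finite limits, then whp all components of $S_n$ but one are isolated vertices or isolated cliques, and $(I_n,Z_n)$ converges in law to a pair of independent Poisson variables with these limits as means.

For any $r_n$ and any $c_n\ge2\sqrt{\log n/\log\log n}$, the probability that $S_n$ is connected is $\exp(-\iota_n)+o(1)$.
\end{theorem}

The two ranges of $c_n$ overlap, so all parameters are covered. The theorem fails for $c=1$, since a random mapping is disconnected whp. We exclude $d=1$, where even $G_n$ is disconnected by gaps rather than by isolated vertices.

The next result locates the threshold in $c$, down to and including the critical window of $G_n$.

\begin{theorem}\label{thm:threshold}
Suppose that $\liminf\Prob{G_n(r_n)\text{ is connected}}>0$, and define
\[
c_n^*=\min\{c\ge2:\Lambda_n(r_n,c)\le\log\log n\},\qquad
\bar c_n=\sqrt{\frac{\log n}{\log(m_n/\sqrt{\log n})}} .
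\]
Then, for $c_n\ge2$ and every fixed $\eps\in(0,1)$,
\[
\lim_{n\to\infty}\Prob{S_n\text{ is connected}\mid G_n\text{ is connected}}=
\begin{cases}
1&\text{if } c_n>c_n^*, \text{ or if } c_n\ge(1+\eps)\bar c_n,\\
0&\text{if } c_n<c_n^*, \text{ or if } c_n\le(1-\eps)\bar c_n.
\end{cases}
\]
\end{theorem}

When $m_n$ is of order $\log n$ we have $\bar c_n\sim\sqrt{2\log n/\log\log n}$. So Theorem~\ref{thm:threshold} contains the main theorem of \cite{BDFL}, removes the condition that $\gamma$ be large, and shrinks the window to a single integer. It also shows that the lower bound of \cite{BDFL} is asymptotically sharp throughout.

For explicit formulas, let $\kappa_c$ be the probability that $c$ independent uniform points of the unit ball have all their mutual distances below $1$, and put
\[
\mu_n=\kappa_{c}\,\frac{(c!)^c}{c+1}\,e^{-c(c+1)}\,\frac{n}{m_n^{c^2}},\qquad c=c_n .
\]

\begin{theorem}\label{thm:explicit}
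\begin{enumerate}[(a)]
\item If $m_n\ge\log^3n$ and $2\le c_n=o(\sqrt{\log n})$, then $S_n$ is connected with probability $e^{-\mu_n}+o(1)$.
\item If $r_n=\gamma(\log n/n)^{1/d}$ satisfies the hypothesis of Theorem~\ref{thm:threshold}, then
\[
(c_n^*)^2=\frac{2\log n}{\log\log n+\log\log\log n+\log(e^4\theta_d^2\gamma^{2d}/2)+o(1)} .
\]
\end{enumerate}
\end{theorem}

In particular, if $c$ is fixed and $m_n\sim t\,n^{1/c^2}$, the probability of connectivity has a limit in $(0,1)$ for every $t>0$. The sharp threshold asked for in \cite{BDL15} therefore does not exist. Two choices suffice exactly when $m_n/n^{1/4}\to\infty$. For $m_n<\log^3n$ we estimate $\Lambda_n$ (Lemma~\ref{lem:mean}), but we do not give an asymptotic equivalent in closed form.

Section~\ref{sec:lower} studies isolated cliques and yields the lower bound. Section~\ref{sec:upper} excludes all other obstructions and proves Theorem~\ref{thm:main}. Section~\ref{sec:location} derives Theorems~\ref{thm:threshold} and~\ref{thm:explicit}. Conditioning on regular point sets and counting small components by a first moment are taken from \cite{BDFL}. The upper bounds of \cite{BDFL,BDL15} then spend extra choices on merging components, which we cannot afford. They are replaced here by Lemmas~\ref{lem:compare} and~\ref{lem:dense}. Near the critical radius we adapt Penrose's principle \cite{Pen03} that a small component needs more empty space around it than a single vertex does.

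A word on notation. We drop the subscript $n$ from the parameters, and inequalities are meant for $n$ large. The words \emph{neighbor}, \emph{adjacent} and \emph{degree} refer to $G_n$, and \emph{component} refers to $S_n$. The letters $C$ and $b$ stand for large and small positive constants that may change from line to line. They depend only on $d$ and, in the critical regime defined below, on upper bounds for $\iota$ and $m/\log n$.

\section{A lower bound for connectivity: isolated cliques}\label{sec:lower}

Write $B(x,s)=\{y\in\Omega:\norm{x-y}<s\}$ and $m(x)=n\Vol B(x,r)$, so that $bm\le m(x)\le m$. Let $D_v$ be the degree of $v$. We tile $\Omega$ with cubic \emph{cells} of side $\ell=1/\lceil4\sqrt d/r\rceil$. Then $\ell\ge r/(5\sqrt d)$, and cells have diameter at most $r/4$. For a binomial variable $\xi$ we use the Chernoff bounds
\begin{equation}\label{eq:chernoff}
\Prob{\xi\ge t}\le(e\,\E\xi/t)^t,\qquad
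\Prob{\xi\le t}\le\exp\bigl(-(1-z)\E\xi+t\log(1/z)\bigr)\quad(0<z\le1).
\end{equation}

We also need a geometric estimate; compare \cite[Proposition 5.16]{Pen03}. If $r\le1/10$ and $\norm{x-y}\le2r$, then
\begin{equation}\label{eq:symdiff}
\Vol\bigl(B(x,r)\,\triangle\,B(y,r)\bigr)\ge b\,r^{d-1}\norm{x-y}.
\end{equation}
To see this, take a coordinate $i$ in which $x$ and $y$ differ by $s\ge\norm{x-y}/\sqrt d$. By symmetry we may assume $x_i<y_i\le1/2+r$. Consider the unit vectors $u$ within $1/(2\sqrt d)$ of the $i$th basis vector whose other coordinates point from $y$ towards the center of the cube. They fill a fixed fraction of the sphere. For $r-s/4<\rho<r$, the point $y+\rho u$ lies in $B(y,r)$, and its distance from $x$ is at least $\rho+\langle y-x,u\rangle\ge\rho+s/2>r$. This gives \eqref{eq:symdiff}.

The first lemma is known (see \cite[Theorem 2.1]{Pen16} for the cube). We include a short proof that covers both spaces.

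\begin{lemma}\label{lem:isolated}
If $\iota\to\infty$, then $I>0$ whp. If $\iota\to\iota_0<\infty$, then $m\ge(1-o(1))\log n$ and $I$ converges in law to a Poisson variable of mean $\iota_0$. If $m=O(\log n)$, then $\iota\sim n\int_\Omega e^{-m(x)}dx$.
\end{lemma}

\begin{proof}
We have $\iota=n\int(1-m(x)/n)^{n-1}dx$, which tends to zero if $m/\log n\to\infty$. Passing to subsequences, we may thus assume $m=O(\log n)$. Then $\iota\sim n\int e^{-m(x)}dx\ge ne^{-m}$, which gives the bound on $m$.

Let $I^{(j)}$ count the ordered $j$-tuples of isolated vertices at mutual distances at least $2r$. Their balls are disjoint, so $\E I^{(j)}$ is $1+o(1)$ times the integral of $\prod_{i\le j} ne^{-m(x_i)}$ over such separated tuples. Each isolated vertex has at most $C$ others within distance $2r$. Hence $I^2\le I^{(2)}+CI$, and the first claim follows from Chebyshev's inequality.

Now let $\iota\to\iota_0$. Dropping the separation changes the integral by $O(me^{-bm})=o(1)$, so $\E I^{(j)}\to\iota_0^j$. Every tuple lies within $2r$ of a maximal separated subtuple, so $I^j=O(I^{(1)}+\dots+I^{(j)})$ and all moments of $I$ are bounded. If $r\le\norm{x-y}\le2r$, then \eqref{eq:symdiff} gives $n\Vol(B(x,r)\cup B(y,r))\ge(m(x)+m(y))/2+bm$. So the expected number of pairs of isolated vertices within $2r$ of each other is $O(me^{-bm})$. Thus $I^{(j)}=I(I-1)\cdots(I-j+1)$ whp, and the factorial moments of $I$ converge to $\iota_0^j$.
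\end{proof}

By Lemma~\ref{lem:isolated} and the subsequence principle, we may work under the following standing assumption.
\begin{quote}
(A)\quad $\iota=O(1)$ and $2\le c=o(\sqrt{\log n})$. Moreover, either $m/\log n\to\infty$ (the \emph{dense regime}) or $m=O(\log n)$ (the \emph{critical regime}).
\end{quote}
Under (A) we have $m\ge\frac12\log n$ and $c^2=o(m)$. Call a vertex $v$ \emph{high} if $D_v>10m$, and \emph{low} if $D_v<\alpha m$, where $\alpha$ is given by the next lemma.

\begin{lemma}[Density Lemma]\label{lem:density}
Under (A) there is a constant $\alpha\in(0,1/2)$ with the following properties.
\begin{enumerate}[(a)]
\item With probability $1-O(n^{-2})$ no vertex is high. In the dense regime, with the same probability, no vertex is low and every cell holds between $n\ell^d/2$ and $2n\ell^d$ vertices.
\item In the critical regime, the expected number of low vertices is $O(n^{1/20})$, and whp no two low vertices are at a distance in $[2r,r\log^2n]$.
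\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=\alpha+\alpha\log(1/\alpha)$, which tends to zero with $\alpha$. By \eqref{eq:chernoff}, a vertex at $x$ is high with probability at most $(e/10)^{10m}\le n^{-6}$, and low with probability at most $e^{1-m(x)+\psi m}$. In the dense regime a given cell violates its bounds with probability $O(e^{-bm})$. This proves (a).

In the critical regime $n\int e^{-m(x)}dx=O(1)$, so the expected number of low vertices is $O(e^{\psi m})$. Two vertices at $x,y$ with $\norm{x-y}\ge2r$ have disjoint balls, so both are low with probability at most $e^{1-m(x)-m(y)+2\psi m}$. The expected number of pairs as in (b) is therefore $O(m\log^{2d}n\cdot e^{-bm+2\psi m})$. Now take $\alpha$ small.
\end{proof}

A set $K\subset V$ is \emph{regular} if no vertex in $K$ or adjacent to $K$ is low or high. This notion does not involve $c$. Let $Z'$ be the number of regular isolated cliques and let $\Lambda'=\E Z'$. We shall see in Lemma~\ref{lem:holes} that the other isolated cliques do not matter.

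\begin{theorem}\label{thm:lower}
Assume (A). If $\Lambda'\to\infty$, then $Z'>0$ whp, so $S_n$ is disconnected whp. If $\Lambda'\to\Lambda_0<\infty$, then the conditional law of $Z'$ given $X$ converges in probability to the Poisson law of mean $\Lambda_0$.
\end{theorem}

\begin{proof}
Let $w(K)$ be the probability, given $X$, that no edge of $S_n$ leaves $K$. Let $\mathcal K$ be the family of regular cliques of $G_n$ on $c+1$ vertices, and put $\lambda=\E\{Z'\mid X\}=\sum_{K\in\mathcal K}w(K)$. By Lemma~\ref{lem:mean} below, we may assume that $m\le\sqrt n$, as otherwise $\Lambda'\to0$. Lemmas~\ref{lem:product} and~\ref{lem:mean} then give
\begin{equation}\label{eq:crude}
w(K)=(c/m)^{c(c+1)}e^{O(c^2)}\quad(K\in\mathcal K),\qquad
\Lambda'=n(c/m)^{c^2}e^{O(c^2)} .
\end{equation}
A cell that contains a vertex which is not high contains at most $10m+1$ vertices. Hence, for every point configuration and every $x\in\Omega$, the sum of $w(K)$ over all $K\in\mathcal K$ lying in $B(x,4r)$ is at most
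\begin{equation}\label{eq:local}
\binom{\lfloor Cm\rfloor}{c+1}(Cc/m)^{c(c+1)}\le(Cc/m)^{c^2-1}=:\beta .
\end{equation}

Condition on $X$. Whether $K$ is isolated depends only on the choices of the vertices in $K$ or adjacent to $K$. Write $K\sim K'$ if these vertex sets for $K$ and $K'$ intersect. In that case $K'$ lies within $4r$ of any given vertex of $K$. The Chen--Stein bound \cite[Theorem 1]{AGG} says that the total variation distance between the conditional law of $Z'$ and the Poisson law of mean $\lambda$ is at most
\[
\frac1\lambda\Bigl(\sum_{K\sim K'}w(K)w(K')+\sum_{K\sim K',\,K\ne K'}\Prob{K\text{ and }K'\text{ are isolated}\mid X}\Bigr).
\]
Distinct overlapping cliques cannot both be isolated. If $K$ and $K'$ are disjoint, the choices of their own vertices bound the last probability by $(Cc/m)^{2c(c+1)}\le e^{O(c^2)}w(K)w(K')$. The distance is therefore at most $e^{O(c^2)}\beta=o(1)$.

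It remains to show that $\lambda$ is concentrated. Moving one point from $x$ to $x'$ affects only the terms of $\lambda$ that belong to cliques lying in $B(x,3r)$ or in $B(x',3r)$. By \eqref{eq:local}, it changes $\lambda$ by at most $2\beta$. The Efron--Stein inequality \cite[Section 3.1]{BLM} and \eqref{eq:crude} give
\[
\operatorname{Var}\lambda\le2n\beta^2\le\Lambda'(Cc/m)^{c^2-2}=o(\Lambda').
\]
Both claims follow from Chebyshev's inequality.
\end{proof}

We now prove the two estimates used above. The first says that $w(K)$ is nearly a product over the vertices of $K$. For a finite set $\omega\subset\Omega$, let $N_\omega(y)$ be the number of points of $\omega\setminus\{y\}$ in $B(y,r)$. Call $x\in\Omega$ \emph{good} for $\omega$ if $\alpha m/2\le N_\omega(y)\le10m$ for $y=x$ and for all $y\in\omega\cap B(x,r)$. Define
\[
\phi_\omega(x)=\frac{c!}{N_\omega(x)^c}\exp\Bigl(-\sum_{y\in\omega\cap B(x,r)}\frac c{N_\omega(y)}\Bigr)
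\]
if $x$ is good, and $\phi_\omega(x)=0$ otherwise. At good points, $\phi_\omega(x)=(c/m)^ce^{O(c)}$. Given a set $K\subset V$, we write $g_v$ for the number of neighbors of $v$ in $K$.

\begin{lemma}\label{lem:product}
Assume (A). Let $|K|\le2c+1$ and $\omega=\{X_u:u\notin K\}$. Suppose that all points of $K$ are good for $\omega$, as is the case if $K$ is regular. Then
\[
w(K)=e^{O(c^3/m)}\prod_{v\in K}\binom{g_v}{c}\phi_\omega(X_v).
\]
\end{lemma}

\begin{proof}
Every vertex satisfies $D_v=N_\omega(X_v)+g_v$ with $g_v\le2c+1=o(m)$. In particular the points of a regular set are good. By independence of the choices,
\[
w(K)=\prod_{v\in K}\frac{\binom{g_v}c}{\binom{D_v}c}\ \prod_{u\notin K,\ g_u>0}\ \prod_{i=0}^{c-1}\Bigl(1-\frac{g_u}{D_u-i}\Bigr).
\]
For $v\in K$ we have $\binom{D_v}c=e^{O(c^2/m)}N_\omega(X_v)^c/c!$. The factor belonging to $u\notin K$ equals $\exp(-cg_u/N_\omega(X_u)+O(c^2g_u/m^2))$. Since $\sum_{u\notin K}g_u\le10m|K|$, the errors add up to $O(c^3/m)$.
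\end{proof}

\begin{lemma}\label{lem:mean}
Assume (A). Then $\Lambda'\le n(Cc/m)^{c^2}$, which tends to zero if $m>\sqrt n$. If $m\le\sqrt n$, then
\[
\Lambda'=\mu\exp\bigl(O(c^2\zeta)+o(1)\bigr),\qquad\text{where}\quad\zeta=\frac{c+\sqrt{\log m}}{\sqrt m}\to0 .
\]
Moreover, $\log\mu=\log n-c^2\log(e^2m/c)+O(c\log c)$.
\end{lemma}

\begin{proof}
The last claim follows from Stirling's formula and $2^{-dc}\le\kappa_c\le1$. Put $w_0=(c!\,m^{-c}e^{-c})^{c+1}$. By Lemma~\ref{lem:product}, every regular clique $K$ on $c+1$ vertices has $w(K)=w_0e^{O(c^2)}$. The expected number of $(c+1)$-cliques of $G_n$ is at most $\binom n{c+1}(m/n)^c$, and the first claim follows.

Let $m\le\sqrt n$. We integrate over the positions $x_1,\dots,x_{c+1}$ of a clique $K$. Note that $\binom n{c+1}(m/n)^c\kappa_cw_0\sim\mu$. Positions with $x_1$ within $3r$ of the boundary contribute at most $\mu re^{O(c^2)}=o(\mu e^{-c^2})$, since $c^2=o(\log n)$. The remaining positions have measure $(1-O(r))\kappa_c(m/n)^c$.

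Fix one of them, and let $\omega$ consist of the other $n-c-1$ points. Let $\mathcal D$ be the event that $|N_\omega(y)-m|\le a\zeta m$ whenever $y$ is one of the $x_i$, or a point of $\omega$ within $r$ of one of them. Here $a\ge3$ is a constant. The expected number of such $y$ is $O(m)$, and each count is binomial with mean $m-o(1)$. So Chernoff's bound gives
\[
\Prob{\mathcal D^c}\le Cm\,e^{-a^2\zeta^2m/4}\le Cm^{-1}e^{-a^2c^2/4}.
\]
On $\mathcal D$, the clique is regular and $w(K)=w_0e^{O(c^2\zeta)}$ by Lemma~\ref{lem:product}. If $a$ is large enough, the event that $K$ is regular and $\mathcal D$ fails contributes $o(w_0e^{-c^2})$ to the expectation of $w(K)$. This proves the lemma.
\end{proof}

\section{Connectivity on the whole range}\label{sec:upper}

We now show that there are no other obstructions.

\begin{theorem}\label{thm:upper}
Assume (A) and $\Lambda=O(1)$. Then whp all components of $S_n$, with at most one exception, are isolated vertices or regular isolated cliques.
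\end{theorem}

In the critical regime, Lemma~\ref{lem:mean} gives $\Lambda'\ge n^{1/2-o(1)}$ whenever $c^2<\log n/\log\log n$. So the hypotheses of the theorem imply
\begin{quote}
(B)\quad either the regime is dense, or $c^2\ge\log n/\log\log n$.
\end{quote}

Fix a small constant $\eps\in(0,\alpha/4)$; the constants $C$ and $b$ do not depend on it. A set of vertices is \emph{thin} if it has at most $\eps m$ elements in every ball of radius $2r$. The proof rests on four events.
\begin{enumerate}[(i)]
\item No regular thin component has more than $2c+1$ vertices.
\item No regular component has between $c+2$ and $2c+1$ vertices.
\item All components, with at most one exception, are thin.
\item Every thin component with at least two vertices is regular.
\end{enumerate}

\begin{proposition}
If (i)--(iv) hold, then so does the conclusion of Theorem~\ref{thm:upper}.
\end{proposition}

\begin{proof}
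Let $K$ be a thin component that is not a single vertex. It is regular by (iv), so each of its vertices makes $c$ choices and $|K|\ge c+1$. By (i) and (ii), $|K|=c+1$, so $K$ is an isolated clique. Now apply (iii).
\end{proof}

It remains to show that each event holds whp. Assumption (A) is in force in all the lemmas. We use the fact that, in a graph of maximum degree $\Delta$, at most $(4\Delta)^{k-1}$ subtrees with $k$ vertices contain a given vertex. (Choose a rooted plane tree, and embed it one vertex at a time.)

\begin{lemma}[Part (i)]\label{lem:tree}
For $k_0\in\{c+1,2c+2\}$, the expected number of regular thin components with at least $k_0$ vertices is at most $n(Cc/m)^{(c-1)k_0+1}$. In particular, (i) holds whp if $\Lambda=O(1)$, and both (i) and (ii) hold whp if $m>\sqrt n$.
\end{lemma}

\begin{proof}
Condition on $X$. A regular component $K$ of size $k$ has a spanning tree in $S_n$. Orient each tree edge away from an endpoint that chose it. There are at most $n(80m)^{k-1}$ oriented trees on $k$ vertices none of which is high.

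Fix one whose vertex set $K$ is regular and thin, and put $q=\min(k,\eps m)$. A vertex $v$ with $t\le c$ outgoing tree edges chooses these edges, and makes its other choices inside $K$, with probability at most $(c/D_v)^t(q/D_v)^{c-t}$. Since $c\le2^{c-1}$, the expected number of regular thin components of size $k$ is at most
\[
n(80m)^{k-1}\Bigl(\frac c{\alpha m}\Bigr)^{k-1}\Bigl(\frac q{\alpha m}\Bigr)^{(c-1)k+1}
\le n\,y_k^{(c-1)k+1},\qquad y_k=\frac{160\min(k,\eps m)}{\alpha^2m}.
\]
Take $\eps$ so small that $y_k\le e^{-3}$. When $k$ increases by one, the logarithm of the bound changes by at most $-3(c-1)+((c-1)k+1)/k\le-1$. Summing over $k\ge k_0$ proves the first claim.

If $m>\sqrt n$, take $k_0=c+1$ and note that sets of size at most $2c+1$ are thin. If $m\le\sqrt n$, take $k_0=2c+2$. By \eqref{eq:crude} the bound is then at most $\Lambda'(Cc/m)^{c^2-1}=o(\Lambda)$.
\end{proof}

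For smaller components, an error factor $e^{O(c^2)}$ is too large. We compare them directly with cliques, in the same environment $\omega$.

\begin{lemma}[Part (ii)]\label{lem:compare}
If $m\le\sqrt n$, the expected number of regular components with between $c+2$ and $2c+1$ vertices is $O(\Lambda/m)$.
\end{lemma}

\begin{proof}
Let $k=c+1+j$ with $1\le j\le c$, and let $E_k$ be the expected number of regular components of size $k$. Each vertex of such a component $K$ has at least $c$ neighbors in $K$. So any two of its vertices are adjacent or have a common neighbor, and their distance is below $2r$.

Let $\omega$ consist of $n-k$ independent uniform points, and put
\[
M_s=\E\sum_Q\Bigl(\int_Q\phi_\omega\Bigr)^s,
\]
where the sum runs over the cells. Lemma~\ref{lem:product} and $c^3/m=o(c)$ give
\[
E_k\le e^{O(c)}\binom nk\binom{k-1}c^k\,\E\sum_Q\Bigl(\sum_{Q'}\int_{Q'}\phi_\omega\Bigr)^k
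\le e^{O(c)}\binom nk\binom{k-1}c^kM_k .
\]
Here $Q'$ ranges over the at most $C$ cells within distance $2r$ of $Q$, and the second step is Jensen's inequality. Since $\int_Q\phi_\omega\le(m/n)(Cc/m)^c$, we also have
\[
M_k\le\bigl((m/n)(Cc/m)^c\bigr)^jM_{c+1}.
\]

To bound $\Lambda$ from below, count only cliques that lie in a single cell $Q$. The $n-c-1$ other points consist of $\omega$ and $j$ extra points. With probability at least $1-Cjr^d\ge1/2$, independently of $\omega$, the extra points are farther than $2r$ from $Q$. In that case they do not change $\phi$ on $Q$. Lemma~\ref{lem:product} thus gives
\[
\Lambda\ge e^{-O(c)}\binom n{c+1}M_{c+1}.
\]

Finally, $\binom nk\le n^j\binom n{c+1}$ and
\[
\binom{k-1}c^k=\binom{c+j}j^{c+1}\binom{c+j}j^{j}\le(2c)^{j(c+1)}4^{cj}\le(Cc)^{cj}.
\]
Altogether, $E_k\le\Lambda\,\bigl(m(Cc^2/m)^c\bigr)^j$. As $c^2=o(m)$, we have $m(Cc^2/m)^c\le C^2c^42^{2-c}/m=O(1/m)$. Summing over $j$ ends the proof.
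\end{proof}

The two regimes call for different proofs of (iii). In the dense regime we may have only two choices per vertex. We use the first to list the possible unions of components, and the second to eliminate them.

\begin{lemma}[Part (iii), dense regime]\label{lem:dense}
In the dense regime, (iii) holds whp.
\end{lemma}

\begin{proof}
Fix a point set with the properties in Lemma~\ref{lem:density}(a), and identify each cell with its set of vertices. Generate the choices of $v$ as the first $c$ distinct terms of a sequence $f_1(v),f_2(v),\dots$ of independent uniform neighbors. Call $K\subset V$ \emph{invariant} if, for every $v$, the three vertices $v,f_1(v),f_2(v)$ are all in $K$ or all outside $K$. Unions of components are invariant.

Given $K$, let $\sigma_v$ be the fraction of the neighbors of $v$ that lie on the other side of the partition $\{K,V\setminus K\}$. Put $\sigma(U)=m^{-1}\sum_{v\in U}\sigma_v$. If the cells $Q$ and $Q'$ are equal or share a face, then
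\begin{equation}\label{eq:energy}
\sigma(Q)\ge\frac{|Q\cap K|\,|Q'\setminus K|}{10m^2},\qquad\text{and hence}\qquad
\min(|Q\cap K|,|Q\setminus K|)\le Cm\,\sigma(Q).
\end{equation}
We claim that, for each fixed $\delta>0$, whp $\sigma(Q)<\delta$ for all invariant sets $K$ and all cells $Q$.

The claim implies the lemma, as follows. For small $\delta$, no union of components contains between one third and two thirds of a cell. So some component contains more than two thirds of it, and by \eqref{eq:energy} this component misses at most $C\delta m$ of its vertices. By \eqref{eq:energy} again, the component is the same for cells that share a face, hence for all cells. All other components are then thin.

To prove the claim, fix $Q$. Let $U_t$ be the union of the cells within $\ell_\infty$ grid distance $\lceil5\sqrt d\rceil t$ of $Q$. All neighbors of $U_t$ lie in $U_{t+1}$. For $t\ge1$, the set $U_{t+1}$ has at most $Ct^d$ cells and $Ct^dm$ vertices.

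Suppose that $K$ is invariant and $\sigma(Q)\ge\delta$. Let $t_0=t_0(\delta)$ be a large constant. We have $\delta\le\sigma(U_t)\le Ct^d$, whereas $\prod_{t_0\le s\le t}(1+s^{-1/2})$ grows faster than any power of $t$. So there is $t\ge t_0$, bounded in terms of $\delta$, for which the shell $W=U_{t+1}\setminus U_t$ satisfies
\[
\sigma(W)\le t^{-1/2}\sigma(U_t).
\]
Choose $h\in\{\delta,2\delta,4\delta,\dots\}$ with $h\le\sigma(U_t)<2h$. There are boundedly many pairs $(t,h)$, so we may fix one.

By \eqref{eq:energy}, the trace $K\cap W$ differs from a union of cells in at most $s=Ct^{-1/2}hm$ vertices. The number of such traces is at most
\[
2^{Ct^d}\Bigl(e+\frac{e|W|}s\Bigr)^s
\le2^{Ct^d}\exp\Bigl(Ct^{-1/2}hm\log\frac{Ct^{d+1}}\delta\Bigr)
\le2^{Ct^d}e^{hm/2},
\]
provided $t_0$ is large enough.

Reveal $f_1$, and let $Y$ be the number of its cycles that lie inside $U_t$. Iterating $f_1$ from a vertex of $U_t$, we either reach $W$ or enter one of these cycles. So each trace on $W$ leaves at most $2^Y$ candidates for $K\cap U_{t+1}$. A candidate determines $\sigma_v$ for all $v\in U_t$. If it has $\sigma(U_t)\ge h$, then the second choices of the vertices of $U_t$ respect it with probability $\prod_{v\in U_t}(1-\sigma_v)\le e^{-hm}$.

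It remains to bound $\E2^Y$. For a directed cycle $\Gamma$ in $U_t$, let $p_\Gamma$ be the probability that it is a cycle of $f_1$. Disjoint cycles occur independently, and distinct intersecting cycles exclude each other. Also, the $j$th iterate of $f_1$ returns to a given starting vertex for the first time with probability at most $1/(\alpha m)$. So the $p_\Gamma$ of the cycles of length $j$ sum to at most $|U_t|/(j\alpha m)$. Since $2^Y$ counts sets of cycles,
\[
\E2^Y\le\prod_\Gamma(1+p_\Gamma)\le\exp\Bigl(\sum_{j=2}^{|U_t|}\frac{|U_t|}{j\alpha m}\Bigr)=m^{O(1)}.
\]
The claim therefore fails at $Q$ with probability at most $m^{O(1)}e^{-\delta m/2}=o(1/n)$, and there are $O(n)$ cells.
\end{proof}

In the critical regime there are many choices, but the point set has holes.

\begin{lemma}[Part (iii), critical regime]\label{lem:critical}
In the critical regime, if $c\to\infty$, then (iii) holds whp.
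\end{lemma}

\begin{proof}
We choose a small $\delta\in(0,1)$, then a large integer $J$, then a small $\eta>0$. Divide each cell into $J^d$ congruent \emph{subcells}. A subcell is \emph{full} if it holds more than $\eta m$ vertices, and \emph{sparse} otherwise. Two full subcells are \emph{linked} if all distances between their points are below $r$. The connected classes of full subcells under this relation are called \emph{clusters}. Let $L$ be a large constant depending only on $d$.

\medskip\noindent
(a) \emph{Whp, for every $x\in\Omega$, the sparse subcells inside $B(x,Lr)$ have total volume at most $\Vol B(x,r)+\delta r^d$.}

If this fails at $x$, then every $x'\in B(x,b\delta r)$ is \emph{bad}, meaning that the sparse subcells inside $B(x',(L+1)r)$ have volume at least $\Vol B(x',r)+\delta r^d/2$. For fixed $x'$, there are boundedly many sets of subcells that could witness this. In each of them the number of vertices has mean between $m(x')+\delta nr^d/2$ and $Cm$, and it must be at most $CJ^d\eta m$. For small $\eta$, the bound \eqref{eq:chernoff} with $z=\eta$ shows that $x'$ is bad with probability $O(e^{-m(x')-\delta nr^d/4})$. Apply Markov's inequality to the volume of the bad set. The probability that (a) fails is
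\[
O\Bigl(r^{-d}e^{-\delta nr^d/4}\int e^{-m(x')}dx'\Bigr)=o(1).
\]
We assume from now on that (a) holds.

\medskip\noindent
(b) \emph{Every cluster but one has diameter at most $Cr$.}

A cell is \emph{void} if all its subcells are sparse. Let $N_0=\lceil(\theta_d+1)(5\sqrt d)^d\rceil$, and call a cube made of $(2N_0+3)^d$ cells a \emph{box}. By (a), a box contains at most $N_0$ void cells. A \emph{layer} of a box is the set of its cells with one coordinate prescribed. It is \emph{clean} if it has no void cell.

Full subcells in equal or touching cells are linked. Every box has clean layers in each of the $d\ge2$ directions, and layers in different directions intersect. So the full subcells in the clean layers of a box belong to a single cluster. Two boxes that differ by a shift of one cell share a clean layer. This cluster is therefore the same for all boxes. We call it the \emph{main} cluster, and the others \emph{minor}.

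Let $A$ be a minor cluster and let $Q$ be a cell that contains one of its subcells. Take a box containing all cells within grid distance $N_0+1$ of $Q$. On each of the $2d$ sides of $Q$, either one of the next $N_0+1$ layers is clean, or $\Omega$ ends there. If $A$ left the box, a polygonal path through the centers of successively linked subcells of $A$ would meet a clean layer. The meeting point would be within $r/2$ of the center of a subcell $F$ of $A$, and within $r/4$ of every point of some subcell $F'$ of the main cluster. Since $r/8+r/2+r/4<r$, the subcells $F$ and $F'$ would be linked, a contradiction.

\medskip\noindent
(c) \emph{Every minor cluster has volume at most $C(\delta+1/J)^dr^d$.}

Regard a minor cluster $A$ as a closed subset of $\Omega$. Let $r'=r-r/(2J)$, and let $A'$ be the open $r'$-neighborhood of $A$ in $\Omega$. A full subcell that meets $A'$ belongs to $A$, so $A'\setminus A$ is covered by sparse subcells.

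Suppose that $j$ facets of the cube lie within distance $r$ of $A$, with $j=0$ on the torus. By (b), no two of them are parallel. Let $\tilde A\subset\R^d$ be the union of the $2^j$ mirror images of $A$ in these facets. Its $r'$-neighborhood is the union of the mirror images of $A'$. The Brunn--Minkowski inequality and $d\ge2$ give
\[
2^j\Vol(A'\setminus A)\ge\bigl(\Vol(\tilde A)^{1/d}+\theta_d^{1/d}r'\bigr)^d-\Vol(\tilde A)
\ge\theta_dr'^d+b\,r^{d-1}\Vol(A)^{1/d}.
\]
Now apply (a) at the projection $x$ of a point of $A$ onto the intersection of the $j$ facets (a point of $A$ if $j=0$). There $\Vol B(x,r)\le2^{-j}\theta_dr^d$, so $2^j\Vol(A'\setminus A)\le\theta_dr^d+2^j\delta r^d$. Comparing the two bounds proves (c).

\medskip\noindent
(d) \emph{Whp, every ball of radius $2r$ holds at most $\eps m/2$ vertices of minor clusters.}

Different clusters use different cells. So by (c), the subcells of minor clusters that meet such a ball have total volume at most $\rho r^d$, where $\rho=C(\delta+1/J)^d$. There are $O(n)$ unions of subcells of diameter at most $5r$. By \eqref{eq:chernoff}, one of volume at most $\rho r^d$ holds more than $\eps m/2$ vertices with probability at most $(C\rho/\eps)^{\eps m/2}$. This is below $n^{-2}$ once $\delta$ and $1/J$ are small enough.

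\medskip\noindent
(e) \emph{Whp, one component misses at most $\eta m$ vertices of each subcell outside the minor clusters.}

Assume that no vertex is high. Consider pairs of disjoint vertex sets, each of size at least $\eta m/3$, that are completely joined in $G_n$. There are at most $n^24^{10m}$ such pairs. A given pair is joined by no edge of $S_n$ with probability at most $(1-\eta/30)^{c\eta m/3}$. As $c\to\infty$, whp every such pair is joined in $S_n$.

In that case, some component holds at least a third of any given full subcell; otherwise a union of components would split the subcell into two parts of size at least $\eta m/3$. This component misses fewer than $\eta m/3$ vertices of the subcell, and it is the same for linked subcells. So it is the same throughout the main cluster. Sparse subcells satisfy (e) trivially.

\medskip
By (d) and (e), each ball of radius $2r$ holds at most $\eps m/2+CJ^d\eta m$ vertices outside this component. For small $\eta$ this is at most $\eps m$.
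\end{proof}

The last lemma deals with components that lie in or next to a hole.

\begin{lemma}[Part (iv)]\label{lem:holes}
Assume (B). Then (iv) holds whp, and $\Lambda=\Lambda'+o(1)$.
\end{lemma}

\begin{proof}
In the dense regime, both claims follow from Lemma~\ref{lem:density}(a) and $Z\le n$. Consider the critical regime, in which $c\ge(\log n)^{0.49}$ by (B). Events of probability $O(n^{-2})$ affect neither claim, so we may assume that no vertex is high.

Let $K$ be a set of $k\ge2$ vertices that is thin, not regular, and connected in $G_n$. To be a component, $K$ must contain all choices of its own vertices. Given $X$, this has probability at most
\begin{equation}\label{eq:closed}
\prod_{v\in K}(g_v/D_v)^c ,
\end{equation}
a bound that remains valid when some degrees are below $c$. Put $T=(\log n)^{1/4}$, and call $v\in K$ \emph{tight} if it is low and $D_v\le kT$. Let $h$ be the number of tight vertices of $K$. Let $\mathcal H$ be the event that no two low vertices are at a distance in $[2r,r\log^2n]$. It holds whp by Lemma~\ref{lem:density}(b). We show that the expected number of components in each of three cases is $o(1)$.

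\medskip\noindent
\emph{Case 1: $k\ge2\eps m$ and $\mathcal H$ holds.}
The low vertices of $K$ fall into groups of diameter below $2r$, at mutual distances above $r\log^2n$. Each group has at most $\eps m$ elements. If there are at least two groups, pick one vertex in each. In the subgraph of $G_n$ induced by $K$, the balls of radius $\lfloor\frac12\log^2n\rfloor$ around these vertices are disjoint, and each has at least $\frac12\log^2n$ vertices. So there are at most $\max(1,2k/\log^2n)$ groups, and at most $k/2$ vertices of $K$ are low.

Every other vertex of $K$ has $g_v/D_v\le\eps/\alpha\le1/2$. By \eqref{eq:closed}, the expected number of such components is at most
\[
\sum_{k\ge2\eps m}n(40m)^k2^{-ck/2}\le n\sum_{k\ge2\eps m}2^{-ck/3}=o(1).
\]

\medskip\noindent
\emph{Case 2: $k<2\eps m$ and $h\le k/2$.}
A vertex that is not tight has $g_v/D_v\le z_k:=\max(1/T,k/(\alpha m))\le1/2$. It also has $D_v\ge k$, so $K$ can be a component only if $k>c$. The set $K$ contains a low vertex or is adjacent to one. Hence the number of possible sets $K$ of size $k$ is at most $2(40m)^k$ times the number of low vertices. By Lemma~\ref{lem:density}(b), the expected number of such components is at most
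\[
O(n^{1/20})\sum_{c<k<2\eps m}(40m)^kz_k^{ck/2}
\le O(n^{1/20})\bigl(T^{-c^2/3}+2^{-c\alpha m/(3T)}\bigr),
\]
where we split the sum at $k=\alpha m/T$. By (B), $T^{-c^2/3}\le n^{-1/12}$. The last term decays faster than any power of $n$. So the total is $o(1)$.

\medskip\noindent
\emph{Case 3: $k<2\eps m$, $h>k/2$, and the tight vertices are within $2r$ of each other.}
The last condition is automatic on $\mathcal H$, because $K$ has diameter less than $kr\le r\log^2n$. Note that $h\ge2$.

Fix the positions of the vertices of $K$, and let $x_1,\dots,x_h$ be those of the tight ones. Put $\tau=c/(2T)\ge(\log n)^{1/5}$ and
\[
u(y)=\frac1h\,\bigl|\{i\le h:\norm{y-x_i}<r\}\bigr|,\qquad y\in\Omega.
\]
A tight vertex has $D_v\le2hT$, and so $(g_v/D_v)^c\le\exp(-\tau(D_v-g_v)/h)$. Thus \eqref{eq:closed} is at most
\begin{equation}\label{eq:tight}
2^{-c(k-h)}\exp\Bigl(-\tau\sum_{v\notin K}u(X_v)\Bigr).
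\end{equation}
Averaged over the $n-k$ other points, the exponential is at most $\exp(-(n-k)\int(1-e^{-\tau u}))$.

For $u\in[0,1]$ and $\tau\ge3$ we have
\[
1-e^{-\tau u}\ge u+u(1-u)-2ue^{-\tau/2}.
\]
Indeed, $e^{-\tau u}\le(1-u)^2$ for $u\le1/2$, and $e^{-\tau u}\le2ue^{-\tau/2}$ for $u\ge1/2$. Moreover, $n\int u=h^{-1}\sum_im(x_i)\le m$, and by \eqref{eq:symdiff},
\[
n\int u(1-u)=\frac n{2h^2}\sum_{i,j}\Vol\bigl(B(x_i,r)\,\triangle\,B(x_j,r)\bigr)\ge\frac{bm}{h^2r}\sum_{i,j}\norm{x_i-x_j}.
\]
Both $me^{-\tau/2}$ and $k\int(1-e^{-\tau u})\le k^2m/n$ tend to zero. By convexity, the average of the exponential in \eqref{eq:tight} is therefore at most
\begin{equation}\label{eq:convex}
\frac Ch\sum_{i=1}^h\exp\Bigl(-m(x_i)-\frac{bm}{hr}\sum_{j=1}^h\norm{x_i-x_j}\Bigr).
\end{equation}

Now sum over labels and integrate over positions. There are at most $n^k/h!$ ways to choose the labels. Each of the $k-h$ vertices that are not tight lies within $kr$ of $x_1$, and contributes a factor at most $k^dm2^{-c}\le1/2$. In the $i$th term of \eqref{eq:convex}, each $x_j$ with $j\ne i$ contributes
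\[
n\int\exp\Bigl(-\frac{bm}{hr}\norm{x_i-y}\Bigr)dy\le Cm(h/m)^d,
\]
and then $x_i$ contributes $n\int e^{-m(x)}dx=O(1)$. Using $h^{h-1}\le e^hh!$ and $d\ge2$, the expected number of components in this case is at most
\[
C\sum_{2\le h<2\eps m}\frac{\bigl(Cm(h/m)^d\bigr)^{h-1}}{h!}
\le C\sum_{2\le h<2\eps m}\Bigl(\frac{Ch}m\Bigr)^{h-1}=O(1/m),
\]
provided $\eps$ is small enough.

\medskip
On $\mathcal H$ the three cases are exhaustive, which proves (iv). An isolated clique is thin, has $c+1<2\eps m$ vertices, and has diameter below $r$. If it is not regular, it therefore falls under Case 2 or Case 3, whether or not $\mathcal H$ holds. Hence $\Lambda-\Lambda'=o(1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}. Recall that $\Lambda\ge\Lambda'\to\infty$ when (B) fails. With Lemma~\ref{lem:holes}, this shows that under (A),
\begin{equation}\label{eq:same}
\text{$\Lambda$ and $\Lambda'$ have the same limit in $[0,\infty]$ whenever one of them has a limit.}
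\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\iota$, $\Lambda$ and $m/\log n$ converge in $[0,\infty]$. If $\iota\to\infty$, then $S_n$ is disconnected whp for every $c$, by Lemma~\ref{lem:isolated}. So let $\iota\to\iota_0<\infty$.

Suppose first that $c=o(\sqrt{\log n})$, so that (A) holds. If $\Lambda\to\infty$, then $S_n$ is disconnected whp by \eqref{eq:same} and Theorem~\ref{thm:lower}. If $\Lambda\to\Lambda_0<\infty$, then $Z=Z'$ whp by Lemma~\ref{lem:holes}. Since $I$ is a function of $X$, Lemma~\ref{lem:isolated} and Theorem~\ref{thm:lower} show that $(I,Z)$ converges to a pair of independent Poisson variables with means $\iota_0$ and $\Lambda_0$. As $I+(c+1)Z<n$ whp, Theorem~\ref{thm:upper} shows that whp there is exactly one further component. Thus, whp, $S_n$ is connected if and only if $I=Z=0$, an event whose probability tends to $e^{-\iota_0-\Lambda_0}$.

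For the last claim, couple all values of $c$ by letting each vertex order its neighbors at random and choose the first $c$. Then $S_n(r,c)$ increases with $c$. For $c_+=\lfloor2\sqrt{\log n/\log\log n}\rfloor$, Lemma~\ref{lem:mean} gives $\Lambda'\le n^{-1+o(1)}$, so $\Lambda(r,c_+)\to0$ by \eqref{eq:same}. For $c\ge c_+$, the probability that $S_n(r,c)$ is connected lies between that for $S_n(r,c_+)$ and $\Prob{I=0}$. Both tend to $e^{-\iota_0}$.
\end{proof}

\section{Location of the threshold}\label{sec:location}

We write $\Lambda(c)$ and $\Lambda'(c)$ to show the dependence on $c$, and keep the coupling and the number $c_+$ from the last proof.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Lemma~\ref{lem:isolated}, $\iota=O(1)$, and we pass to a subsequence that lies in one of the two regimes. Since $S_n(r,n)=G_n$, Theorem~\ref{thm:main} shows that $G_n$ is connected with probability $e^{-\iota}+o(1)$. Hence, for $2\le c=o(\sqrt{\log n})$,
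\begin{equation}\label{eq:conditional}
\Prob{S_n\text{ is connected}\mid G_n\text{ is connected}}=e^{-\Lambda(c)}+o(1).
\end{equation}
We have $c^*\le c_+$ because $\Lambda(c_+)\to0$. If $2\le c<c^*$, then $\Lambda(c)>\log\log n$, and \eqref{eq:conditional} tends to zero.

For $c>c^*$, monotonicity and \eqref{eq:same} reduce the claim to $\Lambda'(c^*+1)\to0$. If $m>\sqrt n$, this follows from Lemma~\ref{lem:mean}. Otherwise, consider a regular isolated clique of $S_n(r,c^*+1)$. It has $c^*+2$ vertices and is a union of components of $S_n(r,c^*)$, each of size at least $c^*+1$. So it is a single regular component of $S_n(r,c^*)$. By Lemma~\ref{lem:compare},
\[
\Lambda'(c^*+1)=O\bigl(\Lambda(c^*)/m\bigr)=O\bigl(\log\log n/\log n\bigr)\to0 .
\]

We turn to $\bar c$. Let $M=\log(m/\sqrt{\log n})$, which tends to infinity. For any constant $a>0$, the function $F_a(x)=x^2\log(am/x)$ increases on $(0,\sqrt{\log n}\,]$. For fixed $t>0$,
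\[
F_a(t\bar c)=t^2\,\frac{\log n}M\Bigl(M+\tfrac12\log M+O(1)\Bigr)=(t^2+o(1))\log n .
\]
By Lemma~\ref{lem:mean}, $\log\Lambda'(c)\le\log n-F_b(c)$, and $\log\Lambda'(c)\ge\log n-F_C(c)$ when $m\le\sqrt n$. If $2\le c\le(1-\eps)\bar c$, then $M\le\frac14\log n$, so $m\le\sqrt n$ and $\Lambda'(c)\to\infty$. If $\max(2,(1+\eps)\bar c)\le c\le c_+$, then $\Lambda'(c)\to0$. We conclude by \eqref{eq:same} and \eqref{eq:conditional}, and by monotonicity when $c>c_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(a) The regime is dense, so $\iota\to0$ and $\Lambda=\Lambda'+o(1)$. If $m>\sqrt n$, both $\Lambda'$ and $\mu$ tend to zero. If $\log^3n\le m\le\sqrt n$, then $c^2\zeta\to0$, and Lemma~\ref{lem:mean} gives $\Lambda'\sim\mu$. Now apply Theorem~\ref{thm:main}.

(b) Here $m=\theta_d\gamma^d\log n$. By Theorem~\ref{thm:threshold}, $c^*\sim\bar c\sim\sqrt{2\log n/\log\log n}$. For $c=c^*\pm1$, Lemma~\ref{lem:mean} gives
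\[
\log\Lambda'(c)=\log n-c^2\bigl(\log(e^2m/c)+o(1)\bigr).
\]
We saw that $\Lambda'(c^*-1)\to\infty$ and $\Lambda'(c^*+1)\to0$. Therefore
\[
\frac{2\log n}{(c^*)^2}=2\log(e^2m/c^*)+o(1).
\]
Substituting $2\log c^*=\log2+\log\log n-\log\log\log n+o(1)$ on the right gives the formula.
\end{proof}

\end{document}
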